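\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}
\title{On the exceptional values of Gauss maps of complete space-like stationary surfaces in $\R^{3,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every algebraic curve in the quadric $Q_{1,1}$, we determine exactly which sets can be omitted by a nonflat complete space-like stationary surface in $\R^{3,1}$ whose Gauss image lies in that curve. This gives a precise answer to a conjecture of Ou, Cheng and Yang and solves their problem on surfaces of parabolic type. It also shows that each component of such a Gauss map omits at most 4 values. For arbitrary Gauss images we prove that, if one component omits uncountably many values, then the other omits at most 2, in contrast with minimal surfaces in $\R^4$. This number is optimal: we construct a nonflat complete surface for which one component is bounded and the other omits 2 values.
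\end{abstract}

\begin{keyword}
Bernstein problem, space-like, stationary, Gauss map, exceptional value, algebraic curve.
\MSC[2010] 53A10, 53C42, 32H25, 30F45.
\end{keyword}
\end{frontmatter}

\tableofcontents

\section{Introduction}

Bernstein's theorem on entire minimal graphs in $\R^3$ can be read as a statement about the size of the Gauss image. This reading led, through the work of R. Osserman \cite{Os} and F. Xavier \cite{Xa}, to the theorem of H. Fujimoto \cite{F}: {\it the Gauss map of a nonflat complete minimal surface in $\R^3$ omits at most 4 values}. The examples of K. Voss \cite{V} show that 4 is attained. Fujimoto also treated $\R^4$, where the Gauss map has two meromorphic components. A geometric interpretation of these bounds was given in \cite{Ka,AAIK}.

An oriented space-like surface $M$ in the Minkowski space $\R^{3,1}$ is called {\it stationary} if its mean curvature vanishes. Write $\C^*:=\C\cup\{\infty\}$. The Gauss map of $M$ is then a holomorphic map $(\psi_1,\psi_2)$ into the quadric $Q_{1,1}\cong\C^*\times\C^*$, subject to the constraint $\psi_2\neq\bar\psi_1$ (see Ma-Wang-Wang \cite{MWW}). Let $q_i$ be the number of values omitted by $\psi_i$. The following was proved by L. Ou, C. Cheng and L. Yang.

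\begin{thm}[\cite{OCY}]\label{old}
Let $M$ be a nonflat complete space-like stationary surface in $\R^{3,1}$.
\begin{enumerate}
\item[(1)] Either $\min\{q_1,q_2\}\le 3$ or $q_1=q_2=4$.
\item[(2)] If $\psi_2=f(\psi_1)$ for a rational function $f$ of degree $m$, and $E_f:=\{w\in\C^*:f(w)=\bar w\}$, then $m\le5$ and $|E_f|\le q_1\le m-|E_f|+3$.
\end{enumerate}
\end{thm}

Ou \cite{Ou} later extended these estimates to totally ramified values. Two questions were left open in \cite{OCY}. The first asks whether $q_1=3$ can occur for surfaces of parabolic type, that is, for $f(w)=w+1$. The second is the conjecture that $M$ must be a plane if its Gauss image lies in a sufficiently complicated algebraic curve. Our first theorem answers both.

Let $\Gamma\subset\C^*\times\C^*$ be an irreducible algebraic curve which is not a fibre of either projection. (Fibres correspond to flat surfaces, which are classified in \cite{OCY}.) Let $(f_1,f_2):X\to\Gamma$ be its normalization, $g$ the genus of $X$, and $d_i:=\deg f_i$. Put
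\[
E:=\{p\in X: f_2(p)=\overline{f_1(p)}\}.
\]
For $p\in E$, let $\mu_p$ be the smaller of the multiplicities of $f_1$ and $f_2$ at $p$. A nonconstant Gauss map with image in $\Gamma$ lifts to a holomorphic map $G:M\to X\setminus E$.

\begin{thm}\label{main}
For a subset $S\subset X$, the following are equivalent:
\begin{enumerate}
\item[(a)] There is a nonflat complete space-like stationary surface $M$ in $\R^{3,1}$ with Gauss image in $\Gamma$, such that $G(M)=X\setminus S$.
\item[(b)] $S$ is finite, $S\supset E$, and
\begin{equation}\label{ineq}
2g-2+|S|+\sum_{p\in E}\mu_p\le d_1+d_2 .
\end{equation}
\end{enumerate}
\end{thm}

The necessity of (\ref{ineq}) is a count of Fujimoto's type. Sufficiency is the more delicate half. Near a point of $E$ the metric may degenerate to high order along finitely many rays, and then Voss's construction may give an incomplete surface, as was observed in \cite{OCY} for the parabolic case.

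\begin{cor}\label{cor}
In the following statements all surfaces are nonflat, complete, space-like and stationary.
\begin{enumerate}
\item[(1)] Let $f$ be a rational function of degree $m\ge1$ and $S\subset\C^*$. There is a surface with $\psi_2=f(\psi_1)$ such that $\psi_1$ omits exactly $S$ if and only if $S\supset E_f$ and $|S|\le m-|E_f|+3$. In particular, there are surfaces of parabolic type with $q_1=q_2=3$.
\item[(2)] If the Gauss image lies in an algebraic curve, then $q_1\le4$ and $q_2\le4$.
\item[(3)] If $\Gamma$ contains the Gauss image of a surface, then $g\le\min\{d_1,d_2\}+1$. If moreover $\Gamma$ is smooth and $d_1\le d_2$, then $(d_1,d_2)$ is one of
\[
(1,1),\ (1,2),\ (1,3),\ (1,4),\ (1,5),\ (2,2),\ (2,3),\ (3,3),
\]
and all 8 cases occur.
\end{enumerate}
\end{cor}

In view of (2), it is natural to ask whether $q_1\le 4$ and $q_2\le4$ hold with no hypothesis on the Gauss image. We show that they do not. Nevertheless, Theorem \ref{old}(1), which says nothing about $\psi_1$ when $q_2=3$, can be strengthened in full generality.

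\begin{thm}\label{three}
Let $M$ be a nonflat complete space-like stationary surface in $\R^{3,1}$. If $\psi_2$ omits three values $a_1,a_2,a_3$, then the exceptional values of $\psi_1$ have no accumulation point other than $\bar a_1,\bar a_2,\bar a_3$. In particular, if $\psi_1$ omits uncountably many values, then $q_2\le2$.
\end{thm}

\begin{thm}\label{bounded}
There is a nonflat complete space-like stationary surface in $\R^{3,1}$ such that $0<|\psi_1|<1$ and $\psi_2$ omits exactly $0$ and $\infty$.
\end{thm}

Theorem \ref{three} is a Lorentzian phenomenon. On the unit disc $\D$, let $\psi_1=z$, let $\psi_2$ be the universal covering of $\C\setminus\{0,1\}$, and let $dh=d\psi_2/(\psi_2(\psi_2-1))$. These data define a complete minimal surface in $\R^4$ with $\psi_1$ bounded and $q_2=3$.

One case of Theorem \ref{old}(1) is not decided here. We do not know whether $q_2=3$ can occur when $\psi_1$ omits at least 5, but at most countably many, values. By Corollary \ref{cor}(2), the Gauss image of such a surface could not lie in an algebraic curve.

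\section{Algebraic curves in $Q_{1,1}$ and conformal metrics on the disc}

\subsection{Weierstrass data}

The letters $c,C$ denote positive constants that may change from line to line, and $A\asymp B$ means $cA\le B\le CA$. Let
\[
[a,b]:=\frac{|a-b|}{\sqrt{1+|a|^2}\sqrt{1+|b|^2}}\le1
\]
be the chordal distance on $\C^*$, and let $\sigma$ be the spherical area form, of total mass $4\pi$. We normalize $dd^cu:=(u_{xx}+u_{yy})\,dx\wedge dy$, so that $dd^c\log(1+|w|^2)=\sigma$. Hyperbolic metrics have curvature $-1$, and $ds_P$ is the hyperbolic metric of $\D$. On $\D$, the symbols $\Delta$, $\nabla$, $d(\cdot,\cdot)$, $B(z,r)$ and the word Lipschitz refer to $ds_P$. We put $\D(r):=\{|z|<r\}$.

Passing to the universal covering changes neither completeness nor the Gauss image. So we take $M$ to be $\C$ or $\D$, and there is no period condition. We use the following facts from \cite{MWW} and \cite[\S3, Theorem 4.3]{OCY}.
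\begin{itemize}
\item A surface is flat if and only if $\psi_1$ or $\psi_2$ is constant.
\item Nonflat surfaces correspond to {\it W-data} $(\psi_1,\psi_2,dh)$. Here $\psi_1,\psi_2$ are nonconstant meromorphic functions with $\psi_2\ne\bar\psi_1$ everywhere, and $dh$ is a holomorphic 1-form whose zero divisor is the sum of their polar divisors. The immersion is
\[
\mathbf x=\re\int\big(\psi_1+\psi_2,\,-i(\psi_1-\psi_2),\,1-\psi_1\psi_2,\,1+\psi_1\psi_2\big)\,dh .
\]
\item Lorentz transformations act on $\psi_1$ by arbitrary M\"obius transformations, and on $\psi_2$ by the transformations with conjugate coefficients.
\end{itemize}
The induced metric is
\begin{equation}\label{metric}
ds=|\psi_1-\bar\psi_2|\,|dh|=[\psi_1,\bar\psi_2]\,d\hat s,\qquad
d\hat s:=\sqrt{(1+|\psi_1|^2)(1+|\psi_2|^2)}\,|dh| .
\end{equation}
The metric $d\hat s=\hat\lambda|dz|$ is smooth and positive, and
\begin{equation}\label{curv}
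dd^c\log\hat\lambda=\tfrac12(\psi_1^*\sigma+\psi_2^*\sigma).
\end{equation}

\subsection{On solutions of $f_2=\bar f_1$}

In this subsection and in \S\ref{nec}--\ref{suf}, $f_1,f_2$ may be any nonconstant meromorphic functions on a compact Riemann surface $X$. The winding number argument for (3) below extends \cite[Proposition 5.1]{OCY}; compare the index of singular ends in \cite{MWW}.

\begin{lem}\label{local}
Let $p\in E$ and $\mu:=\mu_p$. There is a local coordinate $z=re^{i\theta}$ centred at $p$ for which the following hold.
\begin{enumerate}
\item[(1)] $[f_1,\bar f_2]\le Cr^\mu$ near $p$.
\item[(2)] If $p$ is isolated in $E$, then $[f_1,\bar f_2]\ge c\,r^\mu(|\sin\mu\theta|+r^k)$ near $p$, for some $k>0$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(3)] If $E$ is finite, then $\sum_{p\in E}\mu_p\ge|d_1-d_2|$.
\end{enumerate}
\end{lem}

\begin{proof}
After a rotation, $f_1(p)\ne\infty$, so that $[f_1,\bar f_2]\asymp|f_2-\bar f_1|$ near $p$. A translation does not change $f_2-\bar f_1$, so we may assume $f_1(p)=f_2(p)=0$. Then (1) is clear.

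The real and imaginary parts of $f_2-\bar f_1$ are $\im(i(f_2-f_1))$ and $\im(f_2+f_1)$. One of the functions $i(f_2-f_1)$ and $f_2+f_1$ vanishes to order exactly $\mu$, and hence equals $z^\mu$ in a suitable coordinate. Thus $|f_2-\bar f_1|\ge r^\mu|\sin\mu\theta|$. By the {\L}ojasiewicz inequality, a real analytic map is bounded below by a power of $r$ near an isolated zero. This proves (2).

For (3), rotate so that no point of $E$ is a pole. Then $f_2-\bar f_1:X\to\C^*$ is continuous. Counting the preimages of $\infty$ shows that its degree is $d_2-d_1$. The degree is also the sum of its winding numbers around the points of $E$. On a small circle about $p$, one of its two real components is $r^\mu\sin\mu\theta$, which has $2\mu$ zeros. Hence the winding number at $p$ is at most $\mu_p$ in absolute value.
\end{proof}

\subsection{A criterion for incompleteness}

The next lemma combines the developing map of a flat metric, as used by Osserman and Fujimoto, with the penalization behind Ekeland's variational principle \cite{Ek}. The variable weight $\kappa$ will be needed in \S\ref{S4}.

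\begin{lem}\label{incomplete}
Let $v$ and $\kappa$ be smooth functions on $\D$ with $0<\kappa\le1$. Assume that $\log\kappa$ is Lipschitz, that $v$ is the sum of a Lipschitz function and a function with bounded Laplacian, and that $\Delta v\le-c\kappa$. Then the metric $\kappa e^v ds_P$ is not complete.
\end{lem}

\begin{proof}
Suppose it is complete, and let $d_1$ be its distance function. For $\ep>0$, the function $e^v+\ep d_1(\cdot,0)$ attains its minimum at some $z_0$. Hence
\begin{equation}\label{ek}
e^{v(z)}\ge e^{v(z_0)}-\ep\, d_1(z,z_0)\qquad\text{for all }z\in\D.
\end{equation}
The hypotheses are invariant under automorphisms of $\D$. So we may assume $z_0=0$, and the constants below do not depend on $\ep$. Put $\kappa_0:=\kappa(0)$. On $\D(1/2)$ we have $\kappa\asymp\kappa_0$ and
\[
v=v(0)+\re\beta+O(1),
\]
with $\beta$ holomorphic and $\beta(0)=0$.

Let $\gamma$ be the local inverse of $z\mapsto\int_0^ze^{\beta}$ at $0$, so that $\gamma'=e^{-\beta\circ\gamma}$ and $\gamma'(0)=1$. Let $\D(R)$ be the largest disc to which $\gamma$ continues with values in $\D(1/2)$. By Schwarz's lemma, $R\le1/2$. The images of the radii of $\D(R)$ have $d_1$-length at most $C\kappa_0e^{v(0)}$. For small $\ep$, (\ref{ek}) therefore gives
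\begin{equation}\label{low}
v\circ\gamma\ge v(0)-C\ep\kappa_0\qquad\text{on }\D(R).
\end{equation}
In particular $\re\beta\circ\gamma\ge-C$, that is, $|\gamma'|\le C$. It follows that $R\ge c$. Otherwise $\gamma(\D(R))$ would be relatively compact in $\D(1/2)$, and the differential equation would continue $\gamma$ to a larger disc.

The Euclidean Laplacian of $v\circ\gamma$ is at most $-c\kappa_0|\gamma'|^2$, and the circular means of $|\gamma'|^2$ are at least $1$. So the mean of $v\circ\gamma$ on $\partial\D(R/2)$ is at most $v(0)-c\kappa_0$. For small $\ep$ this contradicts (\ref{low}).
\end{proof}

\section{Stationary surfaces with algebraic Gauss image}

For a finite set $S\subset X$, put
\[
e(S):=2g-2+|S|,\qquad \ell(S):=d_1+d_2-\sum_{p\in S\cap E}\mu_p .
\]
When $S\supset E$, the inequality (\ref{ineq}) reads $e(S)\le\ell(S)$.

\subsection{Exceptional sets of Gauss maps}\label{nec}

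\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem \ref{main}]
We show that $e(S)\le\ell(S)$ for every finite set $S$ omitted by $G$. This bounds $|S|$, so $X\setminus G(M)$ is finite, and (b) follows by taking $S=X\setminus G(M)$.

Suppose $e(S)>\ell(S)$. If $e(S)\le0$, then $|S|\le2$, and $\mu_p\le\min\{d_1,d_2\}$ gives $\ell(S)\ge0$, a contradiction. Thus $e(S)>0$. Then $X\setminus S$ is hyperbolic and $M=\D$. The hyperbolic area form $\omega$ of $X\setminus S$ has mass $2\pi e(S)$. So there is a smooth 2-form $\nu$ with compact support in $X\setminus S$ such that
\[
\int\nu=2\pi\ell(S),\qquad -C\omega\le\nu\le(1-c)\omega,\qquad 0<c<1.
\]
The right hand side of
\[
dd^cu=\nu-\tfrac12(f_1^*\sigma+f_2^*\sigma)+2\pi\sum_{p\in S\cap E}\mu_p\delta_p
\]
has total mass $0$, so this equation has a solution $u$ on $X$. By Lemma \ref{local}(1), $[f_1,\bar f_2]\le Ce^u$.

Write $e^{u\circ G}d\hat s=e^vds_P$. By (\ref{metric}), this metric is complete. By (\ref{curv}), $\Delta v+1$ is the density of $G^*\nu$ with respect to the hyperbolic area of $\D$. The Schwarz--Pick lemma now gives $-C\le\Delta v\le-c$. This contradicts Lemma \ref{incomplete} with $\kappa=1$.
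\end{proof}

\subsection{Construction of complete surfaces}\label{suf}

We modify Voss's construction by removing a sparse set from the universal covering of $X\setminus S$. The effect of this is described by the following lemma.

\begin{lem}\label{julia}
Let $P\subset\D$ contain a sequence tending nontangentially to $\zeta\in\partial\D$, and let $I:\D\to\D\setminus P$ be holomorphic. If $I(x_n)\to\zeta$, then
\[
\frac{1-|x_n|}{1-|I(x_n)|}\to0 .
\]
\end{lem}

\begin{proof}
Otherwise a subsequence of $x_n$ tends to some $\xi\in\partial\D$, with the reciprocal quotient bounded. By the Julia--Carath\'eodory theorem \cite[Chapter 4]{Sh}, $I$ has angular limit $\zeta$ and a finite nonzero angular derivative at $\xi$. Take upper half-plane coordinates which send $\xi$ and $\zeta$ to $\infty$. Then $I(W)=cW+o(|W|)$ in every Stolz angle. Rouch\'e's theorem on the circle $|W-a/c|=\frac12\im(a/c)$ shows that $I$ takes every sufficiently large value $a$ in any given Stolz angle. So $I$ meets $P$, a contradiction.
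\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(a) in Theorem \ref{main}]
Write $e:=e(S)$ and $\ell:=\ell(S)$, so that $e\le\ell$.

\medskip\noindent{\bf Step 1. Reductions.}
Suppose first that $\ell\le0$. Then $e\le 0$, so $|E|\le|S|\le2$. This forces $g=0$, $S=E$, $|E|=2$, and $\mu_p=d_1=d_2=:n$ at both points of $E$. After a Lorentz transformation and a choice of coordinate, $E=\{0,\infty\}$, $f_1=z^n$ and $f_2=\lambda z^n$. Since $E$ is finite, $|\lambda|\ne1$. Take $M=\C$, $G(\zeta)=e^\zeta$ and $dh=e^{-n\zeta}d\zeta$. Then $ds\ge\big|1-|\lambda|\big|\,|d\zeta|$ is complete.

Next suppose that $\ell\ge1$ and $e<\ell$. Choose a connected branched covering $\varpi:X'\to X$ of degree 4 as follows. If $X\setminus S$ is not simply connected, let $\varpi$ be unramified over $X\setminus S$. Otherwise we may assume $X=\C^*$ and $S\subset\{\infty\}$, and we let $\varpi(z)=z^4$. Let $S'$ consist of $\varpi^{-1}(S)$ together with 3 of the 4 points of a regular fibre over $X\setminus S$. Then $\varpi(X'\setminus S')=X\setminus S$. For the functions $f_i\circ\varpi$ we have $\ell(S')=4\ell$. In the first case $e\ge0$ and $e(S')=4e+3$, and in the second case $e(S')\in\{1,2\}$. In both cases $0<e(S')\le\ell(S')$.

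We may therefore assume that $0<e\le\ell$, and that $S\ne\emptyset$ if $e<\ell$.

\medskip\noindent{\bf Step 2. A model metric.}
Consider the divisor
\[
(f_1)_\infty+(f_2)_\infty-\sum_{p\in E}\mu_p\,p-\sum_{p\in S}p-(\ell-e)\,p_0 ,
\]
where $(f_i)_\infty$ is the polar divisor of $f_i$, and $p_0\in S$ if $e<\ell$. Its degree is $2g-2$. Hence there is a conformal metric $ds_*$ which near each $x\in X$ has the form $e^{U}|z|^{n_x}|dz|$, where $U$ is harmonic and $n_x$ is the coefficient of $x$. It is obtained by multiplying the modulus of a meromorphic 1-form by the exponential of the potential of a divisor of degree $0$.

The metric $ds_0:=|f_1-\bar f_2|\,ds_*$ is smooth and positive on $X\setminus S$. Near a point of $S\setminus E$ it is at least $c\,|d\log z|$. Near $p\in E$, Lemma \ref{local}(2) gives
\begin{equation}\label{dip}
ds_0\ge c\,(|\sin\mu\theta|+r^k)\,|d\log z|,\qquad \mu=\mu_p .
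\end{equation}
For each $p\in E$ and $0\le j<2\mu$, define sectors $V\supset V'\supset V''$ by $0<r<r_0$ and
\[
|\theta-j\pi/\mu|<\frac{\pi}{4\mu},\quad\frac{\pi}{8\mu},\quad\frac{\pi}{16\mu}
\]
respectively.

A divergent path in $X\setminus S$ of finite $ds_0$-length must tend to a point of $E$. Near that point and outside the sectors $V''$, we have $ds_0\ge c\,|d\log z|$. So the path keeps returning to these sectors, and each passage from $V''$ to the complement of $V'$ has length at least $c$. Consequently
\begin{equation}\label{trap}
\text{such a path eventually stays in one sector $V'$, with $r\to0$.}
\end{equation}

\medskip\noindent{\bf Step 3. The Riemann surface.}
Let $\pi:\D\to X\setminus S$ be the universal covering. Each component of the preimage of a small punctured disc at $p\in E$ is attached to a parabolic fixed point $\zeta\in\partial\D$. In a suitable half-plane coordinate $W$ sending $\zeta$ to $\infty$, we have
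\[
\log z\circ\pi=iW+\text{const}+o(1)\qquad\text{as }r\to0 .
\]
Thus every lift of a ray $\theta=\text{const}$ tends nontangentially to $\zeta$, and its point with $r=e^{-n}$ has Euclidean distance $\asymp1/n$ from $\partial\D$.

There are countably many such points $\zeta$. For each of them, choose a sequence tending to $\zeta$ on a lift of the ray $\theta=\pi/(2\mu)$. Note that this ray misses the sectors $V$. Choose the sequences so that their union $P$ satisfies $\sum_{a\in P}(1-|a|)<\infty$, and so that $\pi$ is injective on $P$. Let $\mathcal B$ be the Blaschke product with zero set $P$, and let $I:M=\D\to\D\setminus P$ be the universal covering. Then $G:=\pi\circ I$ is locally biholomorphic. Since the fibres of $\pi$ are infinite, $G(M)=X\setminus S$.

\medskip\noindent{\bf Step 4. The height differential.}
Let $\Sigma$ be a component of $G^{-1}(V)$, where $V$ is one of the sectors. The lifts of $V$ to $\D$ miss $P$, so $G$ maps $\Sigma$ biholomorphically onto $V$. Let $x_n\in\Sigma$ be the point over $r=e^{-n}$ on the axis of $V$. By Lemma \ref{julia},
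\[
n(1-|x_n|)\to0 .
\]
For an infinite set $\mathcal N$ of large integers and a constant $K$, put
\[
H_\Sigma(x):=K\sum_{n\in\mathcal N}n(1-|x_n|)\,\frac{1-|x|^2}{\big|x-x_n/|x_n|\big|^2}.
\]
This is a positive harmonic function with $H_\Sigma(x_n)\ge Kn$ for $n\in\mathcal N$. Apply Harnack's inequality on $\Sigma$, which is a half-strip in the coordinate $\log z$. It shows that $K$ can be fixed, independently of $\mathcal N$, so that
\begin{equation}\label{barrier}
H_\Sigma\ge kn\quad\text{on }\Sigma\cap G^{-1}\big(V'\cap\{e^{-n-1}\le r\le e^{-n}\}\big),\qquad n\in\mathcal N .
\end{equation}
By thinning out $\mathcal N$ we can make $H_\Sigma(0)$ as small as we like. There are countably many $\Sigma$, so we can arrange that
\[
H:=-\log|\mathcal B\circ I|+\sum_\Sigma H_\Sigma
\]
converges. It is a nonnegative harmonic function on $M$.

Since $M$ is simply connected, there is a holomorphic 1-form $dh$ with $|dh|=e^HG^*ds_*$. Then $(f_1\circ G,f_2\circ G,dh)$ are W-data, with metric $ds=e^HG^*ds_0$.

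\medskip\noindent{\bf Step 5. Completeness.}
Let $\gamma$ be a path in $M$ of finite $ds$-length. Then $G\circ\gamma$ has finite $ds_0$-length. If $G\circ\gamma$ is divergent, then by (\ref{trap}) the path $\gamma$ eventually stays in one $\Sigma$. It then crosses infinitely many of the sets in (\ref{barrier}). By (\ref{dip}), each crossing has length at least $c$, which is impossible.

Thus $G\circ\gamma$ converges in $X\setminus S$, and $I\circ\gamma$ converges to some $a\in\D$. Since $e^H\ge1/|\mathcal B\circ I|$ and the length is finite, $a\notin P$. Hence $\gamma$ converges in $M$, and $ds$ is complete.
\end{proof}

\subsection{Graphs and smooth curves}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Apply Theorem \ref{main} with $X=\C^*$, $f_1=w$ and $f_2=f$. Here $\mu_p=1$ for all $p\in E_f$. For $f(w)=w+1$ we have $E_f=\{\infty\}$, so every set $\{a,b,\infty\}$ occurs.

(2) The Gauss image lies in an irreducible component $\Gamma$ of the curve, and $\Gamma$ is not a fibre. Let $S:=X\setminus G(M)$. By (\ref{ineq}) and Lemma \ref{local}(3),
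\begin{equation}\label{min}
e(S)\le d_1+d_2-|d_1-d_2|=2\min\{d_1,d_2\}.
\end{equation}
The set $S$ contains the $f_i$-preimages of the values omitted by $\psi_i$. By the Riemann--Hurwitz formula, $|S|\ge q_id_i-(2g-2+2d_i)$. Thus
\[
(q_i-2)d_i\le e(S)\le2\min\{d_1,d_2\},
\]
and $q_i\le4$.

(3) The bound on $g$ follows from (\ref{min}). If $\Gamma$ is smooth, then $g=(d_1-1)(d_2-1)$ and every $\mu_p$ equals $1$. By Theorem \ref{main}, a surface exists if and only if $2g-2+2|E|\le d_1+d_2$. Since $|E|\ge d_2-d_1$, this implies
\[
(2d_1-1)(2d_2-5)\le5 ,
\]
and the two conditions are equivalent when $|E|=d_2-d_1$. The solutions with $1\le d_1\le d_2$ are the 8 listed pairs.

To realize them, consider the curve
\[
(w_1w_2+1)^{d_1}\prod_{j=1}^{d_2-d_1}(w_1-j)=0 .
\]
It meets $\{w_2=\bar w_1\}$ transversally in exactly $d_2-d_1$ points. By Bertini's theorem, a generic nearby curve of the same bidegree is smooth and irreducible, and it still has $|E|=d_2-d_1$.
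\end{proof}

\noindent{\bf Remark.} The conjecture of \cite{OCY} is thus true for smooth curves of large degree, and for curves whose genus is large compared with $\min\{d_1,d_2\}$. Large degree alone is not enough. For every $n$ and small $\ep>0$, the functions $f_1=w^n$ and $f_2=-(w-\ep)^{-n}$ parametrize a rational curve birationally, with $d_1=d_2=n$ and $E=\emptyset$. Theorem \ref{main} provides complete surfaces for these curves.

\section{The value distribution for general Gauss maps}\label{S4}

This section proves Theorem \ref{three}. Suppose, to the contrary, that $\psi_2$ maps into $Y:=\C^*\setminus\{a_1,a_2,a_3\}$, and that the exceptional values of $\psi_1$ accumulate at a point $w_0$ with $\bar w_0\in Y$. By Picard's theorem, $M=\D$. We may assume that all $a_j$ are finite. Fix a closed spherical disc $D_0$ centred at $w_0$ whose conjugate lies in $Y$.

The idea is as follows. Completeness forces $\psi_2$ to be close to a covering of $Y$, and $\psi_1$ to vary slowly, on some large ball. A fixed point argument then gives a solution of $\psi_2=\bar\psi_1$. The weights introduced below account for the cusps of $Y$.

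\subsection{Auxiliary functions}

Let $\tau:Y\to[1,\infty)$ be smooth and equal to $-\log|w-a_j|$ near each $a_j$. By the asymptotics of a hyperbolic metric at a puncture, the hyperbolic metric $\lambda_Y|dw|$ of $Y$ satisfies
\begin{equation}\label{cusp}
\lambda_Y\asymp\frac{\sqrt{1+|w|^2}}{\tau\prod_j|w-a_j|}.
\end{equation}
In this metric, the gradient of $\log\tau$ is bounded, and it is bounded away from $0$ near each $a_j$. The distance satisfies
\[
d_Y(w,w')\le C\big(1+\log\tau(w)+\log\tau(w')\big).
\]

Put $\varphi:=\bar\psi_1$ and
\[
t:=\tau\circ\psi_2,\qquad T:=\tau\circ\varphi,\qquad \delta:=\|d\psi_2\|\le1,\qquad J:=\|d\varphi\|^2 .
\]
The norms refer to the hyperbolic metrics of $\D$ and $Y$. We set $T=\infty$ on the discrete set where $\varphi\notin Y$. The function $\log t$ is Lipschitz.

Let $F$ be the density of $\psi_1^*\sigma$ with respect to hyperbolic area. Since $\psi_1$ omits three values, $F$ is bounded, by the Schwarz--Pick lemma. Define a smooth function $v_1$ by
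\[
e^{v_1}ds_P=\frac{\lambda_Y(\psi_2)\prod_j|\psi_2-a_j|}{\sqrt{1+|\psi_2|^2}}\;d\hat s .
\]
Then (\ref{metric}), (\ref{curv}) and (\ref{cusp}) give
\begin{equation}\label{v1}
ds\le C\,t\,e^{v_1}ds_P,\qquad \Delta v_1=\tfrac12F-(1-\delta^2).
\end{equation}

Let $k(r):=\frac1{4\pi}\cosh^{-4}(r/2)$ be the Berezin kernel, which has total mass 1. We write $(k*f)(z):=\int k(d(z,\zeta))f(\zeta)\,dA(\zeta)$, where $dA$ is hyperbolic area.

\begin{lem}\label{u}
The function $u:=k*\sqrt T$ is smooth, and
\[
1\le u\le C\sqrt T,\qquad|\nabla u|\le 2u,\qquad\Delta u\le C\,k*F-c\,k*J .
\]
\end{lem}

\begin{proof}
As a distribution, $\Delta T\le CF\le C$. Hence the mean of $T$ over $\partial B(z,r)$ is at most $T(z)+Cr$. This gives $u\le\sqrt{k*T}\le C\sqrt T$. The derivatives of the kernel are dominated by the kernel itself, and $|k'|\le2k$. So $u$ is smooth and $|\nabla u|\le2u$.

Where $\varphi$ is near some $a_j$, the function $\sqrt T$ is superharmonic, and off its poles
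\[
\Delta\sqrt T=-\tfrac14\sqrt T\,|\nabla\log T|^2\le-cJ .
\]
Elsewhere, $\Delta\sqrt T\le CF$ and $J\le CF$. Thus $\Delta\sqrt T\le CF-cJ$ as distributions. Convolution with a compactly supported radial kernel commutes with $\Delta$. Truncating $k$ and passing to the limit gives the last inequality.
\end{proof}

\subsection{An estimate from $\psi_2\ne\bar\psi_1$}

\begin{pro}\label{key}
There is an integer $N\ge1$ such that
\[
Q:=1-\delta^2+\frac{k*J}{u}\ \ge\ c\,(t+u)^{-N}\qquad\text{on }\D .
\]
\end{pro}

\begin{proof}
Fix $z$ and put $s_0:=t(z)+u(z)\ge2$. By the definition of $u$, there is $z_1\in B(z,1)$ with $T(z_1)\le Cu(z)^2$. Also $t(z_1)\le Ct(z)$. Hence
\[
0<d_0:=d_Y(\psi_2(z_1),\varphi(z_1))\le C\log s_0 .
\]
We claim that the closed set
\[
\mathcal Z:=\{\delta\le\tfrac9{10}\}\cup\{J\ge\tfrac14\}\cup\{T=\infty\}
\]
meets $B(z_1,3d_0)$.

Suppose not. Lift $\psi_2$ and $\varphi$ on this ball to maps $\tilde\psi_2$ and $\tilde\varphi$ into the universal covering of $Y$, so that their values at $z_1$ are at distance $d_0$. Let $B'$ be the closed ball of radius $\frac52d_0$ about $\tilde\psi_2(z_1)$. Since $\delta>\frac9{10}$, lifting the radii of $B'$ gives a $\frac{10}9$-Lipschitz branch $\tilde\psi_2^{-1}:B'\to B(z_1,3d_0)$. The map $\tilde\varphi\circ\tilde\psi_2^{-1}$ is $\frac59$-Lipschitz. It sends $B'$ into itself, because $1+\frac59\cdot\frac52<\frac52$. Its fixed point gives a solution of $\psi_2=\bar\psi_1$, which is impossible. This proves the claim.

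Let $z_2$ be a point of $\mathcal Z$ nearest to $z_1$. Then $d(z,z_2)\le C\log s_0$. Along the geodesic from $z_1$ to $z_2$, the map $\varphi$ is $\frac12$-Lipschitz into $Y$. Hence $T(z_2)\le s_0^C$, and there are two cases.

\smallskip\noindent{\bf Case I: $\delta(z_2)\le\frac9{10}$.}
Goluzin's inequality (see \cite{BM}) says that the hyperbolic distortion $\delta$ of a holomorphic self-map of $\D$, other than an automorphism, satisfies
\[
\frac{1+\delta(z)}{1-\delta(z)}\le e^{2d(z,z_2)}\,\frac{1+\delta(z_2)}{1-\delta(z_2)} .
\]
Applied to a lift of $\psi_2$, it gives $1-\delta(z)\ge c\,s_0^{-C}$.

\smallskip\noindent{\bf Case II: $J(z_2)\ge\frac14$.}
Let $r$ be the spherical distance from $\varphi(z_2)$ to $\{a_1,a_2,a_3\}$. Let $D$ be the spherical disc of radius $\ep_0r$ about $\varphi(z_2)$, where $\ep_0$ is small. By (\ref{cusp}), on $D$ the metric of $Y$ is comparable to the spherical metric divided by $rT(z_2)$.

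Suppose that $\varphi(B(z_2,1))$ misses half of the area of $D$. Then it misses three points of $D$ whose mutual distances are at least $c\,\ep_0r$. Rescale $D$ to unit size and apply Montel's theorem. It shows that the spherical derivative of $\varphi$ at $z_2$ is at most $C\ep_0r$, so that $\sqrt{J(z_2)}\le C\ep_0$. For a suitable fixed $\ep_0$ this is false.

Hence $\varphi(B(z_2,1))$ covers half of $D$, and $\int_{B(z_2,1)}J\,dA\ge c\,T(z_2)^{-2}$. Therefore $(k*J)(z)\ge c\,s_0^{-C}$.
\end{proof}

\subsection{Proof of Theorem \ref{three}}

Put $s:=t+Lu^N$, with a constant $L\ge1$ to be chosen. The function $\Delta t$ is bounded and vanishes where $t$ is large. So Proposition \ref{key} gives $\Delta t/s\le CQ/L$, with $C$ independent of $L$. Together with Lemma \ref{u}, this yields
\begin{align*}
\Delta\log s&\le\frac CL\,Q+C\,k*F+N^2|\nabla\log u|^2-|\nabla\log s|^2,\\
\Delta\log u&\le C\,k*F-c\,\frac{k*J}u-|\nabla\log u|^2 .
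\end{align*}
Let
\[
v_2:=v_1+(N+1)\big(\log s+N^2\log u\big),\qquad Q_1:=Q+|\nabla\log s|^2 .
\]
Fix $L$ large. By (\ref{v1}), there are constants $c_1,C_1>0$ such that
\begin{equation}\label{v2}
ds\le Cs^{-N}e^{v_2}ds_P,\qquad\Delta v_2\le C_1(F+k*F)-c_1Q_1 .
\end{equation}
Moreover, $Q_1\ge c\,s^{-N}$, and both $\log s$ and $\log u$ are Lipschitz.

We claim that $Q_1\ge c_2>0$ on $\psi_1^{-1}(D_0)$. On this set $T$, $u$ and $|\nabla u|$ are bounded. Where $t$ is large, we have $|\nabla t|\ge c\,\delta t$, so either $\delta\le\frac12$ or $|\nabla\log s|\ge c$. Where $t$ is bounded, Proposition \ref{key} applies. This proves the claim.

It remains to remove the terms containing $F$ from (\ref{v2}). Choose $q$ exceptional values of $\psi_1$ in the disc $D_1$ concentric with $D_0$ and of half its radius. Let $\Omega$ be their complement in $\C^*$. The hyperbolic area of $\Omega$ is $2\pi(q-2)$. The contribution of $\C^*\setminus D_0$ is at most its area in the hyperbolic metric of $\C^*\setminus D_1$, which does not depend on $q$. Given $\ep>0$, we can therefore take $q$ so large that there is a smooth 2-form $\nu$, compactly supported in $\Omega\cap D_0$, with
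\[
\int\nu=4\pi,\qquad0\le\nu\le\ep\,dA_\Omega .
\]
Solve $dd^cV=\nu-\sigma$ on $\C^*$. Then $V\circ\psi_1$ is bounded, and
\[
\Delta(V\circ\psi_1)=F_\nu-F ,
\]
where $F_\nu$ is the density of $\psi_1^*\nu$. By the Schwarz--Pick lemma, $0\le F_\nu\le\ep$. Also $F_\nu$ vanishes outside $\psi_1^{-1}(D_0)$.

Next, the radial kernel
\[
j(r):=\frac1{2\pi}\int_r^\infty\frac{dx}{\cosh^2(x/2)\sinh x}
\]
is integrable with respect to hyperbolic area, and $\Delta j$ equals $k$ minus the unit point mass. So $j*F$ is bounded, and $\Delta(j*F)=k*F-F$. Put
\[
v:=v_2+C_1\,(2V\circ\psi_1-j*F).
\]
If $4C_1\ep\le c_1c_2$, then
\[
\Delta v\le2C_1F_\nu-c_1Q_1\le-\tfrac12c_1Q_1\le-c\,s^{-N}.
\]
Thus $v$ and $\kappa:=s^{-N}$ satisfy the hypotheses of Lemma \ref{incomplete}. Since $v-v_2$ is bounded, (\ref{v2}) gives $ds\le C\kappa e^vds_P$. This contradicts the completeness of $M$.

Finally, an uncountable subset of $\C^*$ has infinitely many accumulation points, which gives the last assertion of the theorem. \qed

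\section{Stationary surfaces with a bounded component of the Gauss map}

As in the constructions of Jorge--Xavier \cite{JX} and Nadirashvili \cite{Na}, we enlarge the metric near $\partial\D$ step by step, while hardly changing it on compact sets. Runge's theorem, on which those constructions rely, gives no control of the constraint $\psi_2\ne\bar\psi_1$. We therefore use explicit rational functions.

\subsection{Admissible pairs}

Put $\rho:=1-|z|^2$. For $p\in\partial\D$, let
\[
K_p(z):=\frac{p+z}{p-z},\qquad P_p:=\re K_p=\frac{\rho}{|p-z|^2}.
\]

\begin{defi}
Let each of $\Psi_1,\Psi_2$ be the sum of an imaginary constant and a finite real linear combination of functions $K_p$. Assume that $\Psi_1$ is nonconstant with negative coefficients, and that $\Psi_1,\Psi_2$ have no common pole. Put
\[
\Theta:=\frac{\re(\Psi_2-\Psi_1)}{\rho},\qquad\phi:=\im(\Psi_1+\Psi_2).
\]
The pair $(\Psi_1,\Psi_2)$ is {\bf admissible} if its {\bf margin}
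\[
\beta:=\min\Big\{1,\ \inf_\D\max\{|\Theta|,|e^{i\phi}-1|\}\Big\}
\]
is positive.
\end{defi}

Both $\Theta$ and $\phi$ extend smoothly to $\bar\D$ minus the poles. Write $\re\Psi_2=U^+-U^-$ by separating the positive and negative coefficients, and put
\[
A:=U^+-\re\Psi_1,\qquad B:=U^- .
\]
These are nonnegative combinations of Poisson kernels with disjoint sets of poles. So $\min\{A,B\}$ is bounded on $\D$.

Given an admissible pair and a harmonic function $H$ that is bounded below, define
\[
\psi_1:=e^{\Psi_1},\qquad\psi_2:=e^{\Psi_2},\qquad|dh|:=e^{H-U^+}|dz| .
\]
With $x:=e^{-\rho|\Theta|}$, we have $|\psi_1-\bar\psi_2|=|1-xe^{i\phi}|\max\{|\psi_1|,|\psi_2|\}$. The factor $|1-xe^{i\phi}|$ is at least $1-x$, and also at least $\frac12|1-e^{i\phi}|$. Hence $\psi_2\ne\bar\psi_1$, and
\begin{equation}\label{lower}
ds\ge\tfrac12\,\beta\,\rho\,e^{H-\min\{A,B\}}|dz| .
\end{equation}
In what follows, primes refer to the modified pair.

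\begin{lem}\label{move1}
Let $(\Psi_1,\Psi_2)$ be admissible. Let $\zeta_1,\dots,\zeta_J\in\partial\D$ be distinct points which are not poles, with $|e^{i\phi(\zeta_j)}-1|\ge\eta>0$. Then for all small $m>0$, the pair $(\Psi_1-m\sum_jK_{\zeta_j},\Psi_2)$ is admissible, with margin at least $\frac12\min\{\beta,\eta\}$.
\end{lem}

\begin{proof}
Choose small discs about the $\zeta_j$ on which $\Theta$ is bounded and $|e^{i\phi}-1|\ge\frac34\eta$. Outside these discs, $\Theta'-\Theta$ and $\phi'-\phi$ tend to $0$ uniformly as $m\to0$. Inside the $j$-th disc, $|\Theta'|\le1$ implies $m/|z-\zeta_j|^2\le C$. Then $|mK_{\zeta_j}|\le C\sqrt m$, and so $\phi'-\phi=O(\sqrt m)$.
\end{proof}

Now let $\zeta$ be a pole of $\Psi_1$, with coefficient $-m$. The coordinate $w:=imK_\zeta$ maps $\D$ onto the upper half-plane and sends $\zeta$ to $\infty$. Note that $\im w=mP_\zeta$. For real $a\ne0$, put
\begin{equation}\label{ka}
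k_a:=\frac{iaw}{w-a}=ia+\frac{ia^2}{w-a},\qquad\text{so that}\quad\re k_a=\frac{a^2}{|w-a|^2}\,mP_\zeta .
\end{equation}
This is an imaginary constant plus a positive multiple of $K_p$, where $w(p)=a$. As $|a|\to\infty$, we have $k_a\to mK_\zeta$ uniformly on $\bar\D$ minus any neighbourhood of $\zeta$.

The next lemma is the heart of the construction. It adds about $\frac m4P_\zeta$ to both $U^+$ and $U^-$. Since it does not change $\Psi_1$, it can be repeated at $\zeta$ any number of times, however small $m$ is.

\begin{lem}\label{move2}
Let $(\Psi_1,\Psi_2)$ be admissible and $0<\ep<\beta$. There are arbitrarily large $a,b>0$ such that $\big(\Psi_1,\Psi_2+\frac14(k_{-b}-k_a)\big)$ is admissible, with margin at least $\beta-\ep$.
\end{lem}

\begin{proof}
Write $\re(\Psi_2-\Psi_1)=\vartheta\,\im w$. Then $\Theta=\vartheta\,|w+im|^2/(4m)$. As $w\to\infty$, we have
\[
\vartheta=1+O(|w|^{-2}),\qquad\phi=\re w+\phi_0+O(|w|^{-1}),
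\]
for some constant $\phi_0$. By (\ref{ka}),
\[
\vartheta'=\vartheta+\frac{b^2}{4|w+b|^2}-\frac{a^2}{4|w-a|^2}.
\]
Fix $R$ so that $\vartheta\ge\frac9{10}$ and $|w+im|^2\ge40m$ for $|w|\ge R$. We consider three regions.

On $\{|w|\le R\}$, both $\Theta'-\Theta$ and $\phi'-\phi$ are smaller than $\ep$ in absolute value once $a$ and $b$ are large. Fix such a $b$.

On $\{|w|\ge R,\ |w-a|\ge\frac34a\}$, we have $\vartheta'\ge\frac9{10}-\frac49$. Hence $\Theta'\ge1$.

On $\{|w-a|<\frac34a\}$, we have $|w|\ge a/4$. Put $y:=1-a^2/(4|w-a|^2)$. As $a\to\infty$, (\ref{ka}) gives, uniformly on this region,
\[
\vartheta'=y+O(a^{-2}),\qquad
\phi'=y\,\re(w-a)+\frac{3a-b}4+\phi_0+O(a^{-1}).
\]
At a point with $|\Theta'|\le1$ we have $\vartheta'=O(a^{-2})$, and hence $y=O(a^{-2})$. At such a point,
\[
\phi'=\frac{3a-b}4+\phi_0+O(a^{-1}).
\]
Choose $a$ large with $\frac{3a-b}4+\phi_0\in\pi+2\pi\mathbb Z$. Then $|e^{i\phi'}-1|\ge1$ at all these points.
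\end{proof}

\subsection{Enlarging the distance to the boundary}

\begin{pro}\label{stage}
Let $(\Psi_1,\Psi_2)$ be admissible, let $H$ be harmonic and bounded below, and let $r\in(0,1)$ and $\ep>0$. Then there are data $(\Psi_1',\Psi_2',H')$ of the same kind and $r'\in(r,1)$ such that:
\begin{enumerate}
\item[(1)] on $\overline{\D(r)}$, each of $|\Psi_1'-\Psi_1|$, $|\Psi_2'-\Psi_2|$ and $\big|\log|dh'/dh|\big|$ is less than $\ep$;
\item[(2)] every path from $|z|=r$ to $|z|=r'$ has $ds'$-length at least $2$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $Z$ be the set of poles of $\Psi_1$ and $\Psi_2$, and let $J$ be a large integer. The constants $c,C$ depend only on the given data, and not on $J$.

\medskip\noindent{\bf Step 1. Choice of the new poles.}
On $\partial\D\setminus Z$, the function $e^{i\phi}-1$ agrees with $e^{\Psi_1+\Psi_2}-1$. The latter is a nonzero quotient of bounded holomorphic functions on $\D$. Hence the nonpositive function
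\[
\log\tfrac12|e^{i\phi}-1|+\log\tfrac12\operatorname{dist}(\cdot,Z)
\]
is integrable on $\partial\D$. By averaging over rotations, there is a rotated copy $\zeta_1,\dots,\zeta_J$ of the $J$-th roots of unity on which the sum of this function is at least $-CJ$. So, for a number $\eta=e^{-CJ}\le\min\{\beta,1/J\}$, we have
\[
|e^{i\phi(\zeta_j)}-1|\ge\eta,\qquad\operatorname{dist}(\zeta_j,Z)\ge\eta\qquad(1\le j\le J).
\]
The discs $N_j:=\{|z-\zeta_j|<\eta/2\}$ are disjoint. Put $\xi:=(z/\zeta_1)^J$ and
\[
\Lambda:=\sum_jP_{\zeta_j}=J\,\frac{1-|\xi|^2}{|1-\xi|^2}.
\]
Since $\rho\le1-|\xi|^2\le J\rho$, we have
\begin{equation}\label{Lam}
J\rho\le\Lambda\,|1-\xi|^2\le J^2\rho .
\end{equation}

\medskip\noindent{\bf Step 2. The new data.}
Apply Lemma \ref{move1} with $m=4J/n$, where $n\ge4$ is a large integer. Then apply Lemma \ref{move2} $n$ times at each $\zeta_j$. This can be done so that the resulting pair $(\Psi_1',\Psi_2')$ has margin at least $\eta/4$. Let $S^+$ and $S^-$ be the resulting increments of $U^+$ and $U^-$, so that
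\[
A'=A+m\Lambda+S^+,\qquad B'=B+S^- .
\]
Take all the parameters $a,b$ very large. By (\ref{ka}), $S^\pm$ are then as close as we like to $J\Lambda$ on $\overline{\D(r)}$. Moreover, the factors $a^2/|w-a|^2$ and $b^2/|w+b|^2$ belonging to $\zeta_j$ are at most $2$ outside $N_j$. Inside $N_j$, the former are at most $1$ when $\re w\le0$, and the latter are at most $1$ when $\re w\ge0$. Since $m\le J$, we conclude that
\begin{equation}\label{incr}
\begin{aligned}
\max\{A'-A,\,B'-B\}&\le3J\Lambda&&\text{outside }\textstyle\bigcup_jN_j,\\
\min\{A'-A,\,B'-B\}&\le3J\Lambda&&\text{on }\D .
\end{aligned}
\end{equation}
Finally, put
\[
H':=H+J^2-4\log|1-\xi| .
\]
On $\overline{\D(r)}$ we have $J^2-J\Lambda=O(J^2r^J)$ and $\log|1-\xi|=O(r^J)$. So (1) holds if we choose first $J$, then $n$, and then the parameters $a,b$ large enough.

\medskip\noindent{\bf Step 3. Paths which reach the set $\{\Lambda\le\eta^2\}$.}
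Consider the layer $\mathcal L:=\{\eta^2\le\Lambda\le2\eta^2\}$. On it we have $3J\Lambda\le6$, and $\rho\le8\eta^2$ by (\ref{Lam}).

A point of $\mathcal L\cap N_j$ is at distance at least $\eta/2$ from $Z$. At such a point $A,B\le C\rho/\eta^2\le C$. At the other points of $\mathcal L$ we use the bound $\min\{A,B\}\le C$. In both cases (\ref{incr}) gives
\[
\min\{A',B'\}\le C\qquad\text{on }\mathcal L .
\]
By (\ref{Lam}), $\rho^2\ge\eta^4J^{-4}|1-\xi|^4$ on $\mathcal L$. So (\ref{lower}) yields
\[
ds'\ge c\,\eta^5J^{-4}e^{J^2}\,\frac{|dz|}{\rho}\ge5\,ds_P\qquad\text{on }\mathcal L,
\]
provided that $J$ is large. Harnack's inequality gives $|\nabla\log\Lambda|\le1$. Hence a path which crosses $\mathcal L$ has length at least $5\log2>2$. For large $J$ we have $\Lambda>2\eta^2$ on $\overline{\D(r)}$. This proves (2) for the paths which reach $\{\Lambda\le\eta^2\}$.

\medskip\noindent{\bf Step 4. Paths which stay in $\{\Lambda>\eta^2\}$.}
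On this set, $\rho\ge\eta^2J^{-2}|1-\xi|^2$, and $\min\{A',B'\}$ is bounded. So (\ref{lower}) gives
\[
ds'\ge c'\,\frac{|d\xi|}{|1-\xi|^2},
\]
with $c'>0$ depending on the new data. At the initial point of the path, $|1-\xi|\ge1-r$. At its end point, $|1-\xi|\le J\eta^{-1}\sqrt{1-r'^2}$. Its length is therefore at least
\[
c'\left(\frac{\eta}{J\sqrt{1-r'^2}}-\frac1{1-r}\right),
\]
which exceeds $2$ when $r'$ is close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
The pair $\Psi_1=-K_1$, $\Psi_2=0$ has $\Theta\ge\frac14$, so it is admissible. Start with this pair, $H=0$ and $r_0=\frac12$, and apply Proposition \ref{stage} repeatedly. We obtain a sequence of data with metrics $ds_n$, and radii $r_n$ which we may take to increase to $1$.

Choose the errors to be summable, and so small that $ds_j\ge\frac12ds_n$ on $\overline{\D(r_n)}$ for all $j\ge n$. Then $\Psi_1$, $\Psi_2$ and $\log|dh/dz|$ converge locally uniformly on $\D$. The limit metric satisfies $ds\ge\frac12ds_n$ on $\overline{\D(r_n)}$. In particular $\psi_2\ne\bar\psi_1$, so the limit data define a space-like stationary surface. Each annulus $r_{n-1}\le|z|\le r_n$ has width at least $1$, so the surface is complete.

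The disc carries no complete flat conformal metric. Hence the surface is nonflat, and $\psi_1,\psi_2$ are both nonconstant. By construction, $0<|\psi_1|<1$, and $\psi_2$ omits $0$ and $\infty$. By Theorem \ref{three}, $\psi_2$ omits no other value.
\end{proof}

\noindent{\bf Remark.} By Corollary \ref{cor}(2), the Gauss image of this surface lies in no algebraic curve. So the hypothesis of that corollary cannot be dropped, and the bound $q_2\le2$ in Theorem \ref{three} cannot be lowered.

\end{document}
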